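\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,algorithm,algorithmic}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{invariant}[definition]{Invariant}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Act}{\mathit{Act}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\cnt}{\mathit{cnt}}
\newcommand{\all}{\mathit{all}}
\newcommand{\btm}{\mathit{bot}}
\newcommand{\src}{\mathit{src}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Pre}{\mathit{Pre}}

\title{\bf An output- and density-sensitive algorithm for branching bisimilarity on labelled transition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

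\begin{document}
\maketitle

\begin{abstract}
\noindent
Branching bisimilarity identifies states of a labelled transition system that behave alike up to internal steps.
For $n$ states and $m$ transitions, the best known algorithms compute it in $O(m\log n)$ time.
We give a deterministic algorithm whose bound is never worse, and is $o(m\log n)$ if $m\ge|\Act|\,n^{2-o(1)}$ or if the number $k$ of equivalence classes is $n^{o(1)}$.
It always runs in $O(m\log 2k)$ time.
It runs in linear time whenever $\log k\cdot\log(4|\Act|n^2/m)=O(\log n)$, and in particular on all systems of constant density.
The algorithm stores common parts of adjacency lists once, so that a block can be split without visiting all transitions of either subblock.
For sparse systems with polynomially many classes the bound remains $O(m\log n)$.
\end{abstract}

\section{Introduction}

Branching bisimilarity \cite{GW96} is a standard equivalence for reducing labelled transition systems (LTSs) with internal actions.
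Jansen, Groote, Keiren and Wijs \cite{JGKW} showed that it can be computed in $O(m\log n)$ time, where $n$ is the number of states and $m$ the number of transitions.
The later algorithm of Groote and Jansen \cite{GJ25} is faster in practice and has the same bound.
Even for strong bisimilarity, which is the case without internal transitions, the best bound known to us is $O(m\log n)$ \cite{PT87,Val09}.

These algorithms repeatedly split a block of states and visit the transitions of the smaller part.
A state can lie in the smaller part $\log n$ times.
We show that the logarithm can be reduced in two ways: when the system has few equivalence classes, and when it has many transitions.

\paragraph{Contributions.}
Let $\Act$ be the set of actions and $k$ the number of branching bisimilarity classes, which is not known in advance. All logarithms written $\log$ are binary. We measure sparsity by
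\[
\lambda=\left\lceil\log\frac{4\,|\Act|\,n^2}{m}\right\rceil\ \ge\ 2 .
\]
As in \cite{JGKW}, we assume that $n\le m+1$ and that the actions, of which there are at most $m+1$, are numbered consecutively. The model of computation is a RAM with words of $\Theta(\log m)$ bits.

\begin{theorem}\label{thm:main}
Branching bisimilarity on an LTS can be computed deterministically
\begin{enumerate}
\item[(a)] in time $\displaystyle O\!\left(m+m\,\lambda\,\log\Bigl(1+\frac{\log k}{\lambda+\log(n/k)}\Bigr)\right)$, and
\item[(b)] in time $O(|\Act|\,n^2)$.
\end{enumerate}
\end{theorem}

The two bounds come from two implementations of one algorithm. Running them side by side achieves both.

\begin{corollary}\label{cor:main}
Branching bisimilarity can be computed in time
\begin{enumerate}
\item[(i)] $O(m\log 2k)$;
\item[(ii)] $O\bigl(m\lambda\log(2+\frac{\log n}{\lambda})\bigr)$, which is $o(m\log n)$ if $m\ge|\Act|\,n^{2-o(1)}$;
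\item[(iii)] $O\bigl(m+m\lambda\frac{\log k}{\log n}\bigr)$ if $k\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$;
\item[(iv)] $O(m)$ if $\lambda\log k=O(\log n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Items (i) and (iii) follow from (a) and $\ln(1+x)\le x$. Item (ii) follows from (a) and $k\le n$, as $u\log(2+1/u)\to0$ for $u=\lambda/\log n\to0$.
For (iv), use (iii) if $k\le\sqrt n$. Otherwise $\lambda=O(1)$, and (b) applies.
\end{proof}

The deterministic implementations use uninitialised tables in a polynomial address space.
Bound (i) also holds deterministically in $O(m)$ space, and bound (a) holds in $O(m)$ space as an expected time (Section~\ref{sec:memory}).

\paragraph{Historical overview.}
Processing the smaller half is due to Hopcroft \cite{Hop71}.
Paige and Tarjan \cite{PT87} extended it to nondeterministic systems by counting transitions, and Valmari \cite{Val09} removed the dependence on the number of actions.
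Sanada et al.\ \cite{SKKMH} state the principle for arbitrary weights.
Their inequality, with Jensen's, gives a factor $\log k$ for any algorithm in which a split costs the weight of its lighter part.
So (i) is the easier part of our result. The other bounds require splits that cost less than this weight.

For branching bisimilarity, Groote and Vaandrager \cite{GV90} gave an $O(mn)$ algorithm based on bottom states.
The idea of searching for both subblocks in lockstep, and of paying for a state once when it becomes a bottom state, comes from \cite{GW16,GJKW17} and is also used in \cite{JGKW,GJ25}.
We use all three ideas, and we group bottom states by signatures in the style of Blom and Orzan \cite{BO03}.

Sharing short parts of adjacency lists goes back to the Four Russians method \cite{ADKF} and to the graph compression of Feder and Motwani \cite{FM95}.
Multiplying a vector by a matrix stored in such a form is also known \cite{FMG22}.
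What we add is a single representation that compresses the lists of \emph{every} large set of states, and a refinement algorithm that can work on it.

Berkholz, Bonsma and Grohe \cite{BBG17} and Groote, Martens and de Vink \cite{GMV23} prove $\Omega((m+n)\log n)$ lower bounds for partition refinement.
Their instances are sparse and have polynomially many classes, so they are consistent with Theorem~\ref{thm:main}.

\paragraph{Overview of the article.}
Section~\ref{sec:prelim} recalls the definitions.
Section~\ref{sec:alg} gives the algorithm, proves it correct and adds up its time budgets.
Sections~\ref{sec:split} and~\ref{sec:impl} show that the budgets are met, which proves part (a).
Section~\ref{sec:dense} proves part (b), and Section~\ref{sec:open} states what is left open.

\section{Branching bisimilarity}\label{sec:prelim}

\begin{definition}[Labelled transition system]
An \emph{LTS} $(S,\Act,\to)$ consists of a finite set $S$ of states, a finite set $\Act$ of actions that contains the internal action $\tau$, and a set ${\to}\subseteq S\times\Act\times S$ of transitions.
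We write $s\tr{a}t$ for $(s,a,t)\in{\to}$, and assume $n=|S|\ge2$.
\end{definition}

\begin{definition}[Branching bisimilarity]
A symmetric relation $\mathcal R$ on $S$ is a \emph{branching bisimulation} if $s\mathrel{\mathcal R}t$ and $s\tr{a}s'$ imply that $a=\tau$ and $s'\mathrel{\mathcal R}t$, or that there is a path $t=t_0\tr\tau\cdots\tr\tau t_j\tr{a}t'$ with $j\ge0$, $s\mathrel{\mathcal R}t_j$ and $s'\mathrel{\mathcal R}t'$.
\emph{Branching bisimilarity} $\approx$ is the union of all branching bisimulations.
\end{definition}

The relation $\approx$ is an equivalence and is itself a branching bisimulation. If the two ends of a $\tau$-path are related by $\approx$, then so are all states on it \cite{GW96,Bas96}. Hence:
\begin{itemize}
\item[(T)] If $s\approx t$ and $s\tr as'$, then $a=\tau$ and $s'\approx t$, or there is a path $t=t_0\tr\tau\cdots\tr\tau t_j\tr at'$ with $t_i\approx s$ for all $i$ and $t'\approx s'$.
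\end{itemize}

\section{The algorithm}\label{sec:alg}

We first contract each strongly connected component of $\tau$-transitions and delete $\tau$-self-loops and duplicate transitions.
This takes $O(m)$ time and preserves $\approx$ \cite{GV90}.
From now on $S$ is the contracted state set, numbered so that $s\tr\tau t$ implies $t<s$.
The parameters $n$, $m$ and $\lambda$ keep their original values.

\subsection{The essential data types}\label{sec:types}

The algorithm refines a partition $\Pi$ of $S$ into \emph{blocks}.
A transition is \emph{inert} if it is a $\tau$-transition within a block.
We write $s\Rightarrow t$ if a possibly empty path of inert transitions leads from $s$ to $t$.
A \emph{bottom state} has no outgoing inert transition.
As there are no $\tau$-cycles, every $s$ has a bottom state $b$ with $s\Rightarrow b$.

\begin{definition}[Groups and uncovered triples]
The \emph{signature} of a state $s$ in block $B$ is
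\[
\sig(s)=\{(a,C)\in\Act\times\Pi\mid s\tr at\text{ for some }t\in C\}\setminus\{(\tau,B)\}.
\]
A \emph{group} of $B$ is a maximal set of bottom states of $B$ with equal signatures.
A triple $(B,a,C)$ is \emph{uncovered} if $(a,C)$ is in the signature of some state of $B$, but not in that of any bottom state of $B$.
\end{definition}

Each block has doubly linked lists of its states and its groups, and each state knows its block and group. We also maintain the counters
\[
\cnt[s,a,C]=|\{t\in C\mid s\tr at\}|,\quad
\all[B,a,C]=\sum_{s\in B}\cnt[s,a,C],\quad
\btm[B,a,C]=\sum_{\substack{s\in B\\ s\text{ bottom}}}\cnt[s,a,C].
\]
Thus $(B,a,C)$ is uncovered iff $(a,C)\ne(\tau,B)$, $\all[B,a,C]>0$ and $\btm[B,a,C]=0$.
The uncovered triples are kept in a list, and so are the blocks with at least two groups.
These two lists are adjusted in constant time whenever a counter or a list of groups changes.

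A \emph{table} is an array indexed by a constant number of $O(\log m)$-bit integers.
With lazy initialisation \cite[Exercise~2.12]{AHU}, creating, clearing and accessing a table take constant time.
The counters are stored in tables.

Finally, put $N=n|\Act|$ and $d=\lceil m/n\rceil$.
An original state has as its \emph{weight} $d$ plus its in-degree plus its out-degree.
The weight $w(s)$ of $s\in S$ is the total weight of the states contracted into it.
Let $w(Z)=\sum_{s\in Z}w(s)$ and $W=w(S)=nd+2m$. Each block stores its weight. We will use that
\begin{equation}\label{eq:basic}
n\le N\le 2^\lambda d,\qquad n\le W/d\le 3n,\qquad W=O(m),\qquad |Z|\le w(Z)/d .
\end{equation}

\subsection{Overview of the algorithm}

Algorithm~\ref{alg:main} splits a block when its bottom states disagree, or when another state of the block has a kind of transition that they all lack.
For nonempty $Z\subseteq S$ define
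\[
\ell(Z)=\log\frac{w(Z)}d\ \ge0,\qquad \varphi(Z)=w(Z)\cdot\frac{\lambda}{\lambda+\ell(Z)} .
\]
The time budget of an iteration is $O(\varphi(Z))$, where $Z$ is the lighter subblock.
When $\ell(Z)$ is much larger than $\lambda$, this is much less than $w(Z)$.

\begin{algorithm}[ht]
\caption{Computing branching bisimilarity}\label{alg:main}
\begin{algorithmic}[1]
\STATE Contract the $\tau$-cycles, set $\Pi:=\{S\}$ and initialise the data structures
\WHILE{a block $B$ has at least two groups, or a triple $(B,a,C)$ is uncovered}
\STATE $X:=$ any group of $B$, or $X:=\{s\in B\mid (a,C)\in\sig(s)\}$, respectively
\STATE\label{ln:split} $R:=\{s\in B\mid s\Rightarrow x\text{ for some }x\in X\}$;\quad $U:=B\setminus R$;\quad $Z:=$ the lighter of $R$ and $U$
\STATE\label{ln:update} Replace $B$ by $R$ and $U$ in $\Pi$, and update the data structures
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Both $R$ and $U$ are nonempty: $R$ contains $X$, and $U$ contains the bottom states of $B$ outside $X$, of which there is at least one.
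No $\tau$-transition leads from $U$ to $R$.

\begin{example}
Take $p\tr\tau q\tr\tau r$, $p\tr bv$, $q\tr av$ and $r\tr av$.
The initial groups are $\{r\}$ and $\{v\}$.
Choosing $X=\{r\}$ gives $R=\{p,q,r\}$ and $U=\{v\}$.
Now $(R,b,U)$ is uncovered, so $p$ is split off and becomes a bottom state.
The algorithm stops with the blocks $\{p\}$, $\{q,r\}$ and $\{v\}$.
\end{example}

\subsection{Correctness}

\begin{invariant}\label{inv:sound}
Branching bisimilar states are in the same block.
\end{invariant}
\begin{proof}
This holds initially. Suppose it holds before a split of $B$. For $s,t\in B$ with $s\approx t$ we have:
\begin{enumerate}
\item[(A)] If $s\Rightarrow s'$, then $t\Rightarrow t'$ for some $t'\approx s'$.
\item[(B)] If $(a,C)\in\sig(s)$, then $t\Rightarrow t'$ for some $t'$ with $(a,C)\in\sig(t')$.
\end{enumerate}
For (A), apply (T) to each step of the path. Every state on the matching path is equivalent to a state of $B$, so it lies in $B$.
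For (B), apply (T) to a transition $s\tr as'$ with $s'\in C$.
The first alternative would give $(a,C)=(\tau,B)$, which is excluded.
In the second, the $\tau$-path stays in $B$ and the last transition ends in $C$.

Now let $s\in R$ and $t\approx s$. We show that $t\in R$.
By (A), $t\Rightarrow t'$ with $t'\approx x$ for some $x\in X$.
If $X$ comes from an uncovered triple, then (B) shows that $t'$ inertly reaches $X$.
If $X$ is a group, choose a bottom state $b$ with $t'\Rightarrow b$.
By (A), $x$ inertly reaches a state equivalent to $b$. Since $x$ is a bottom state, $x\approx b$.
Applying (B) in both directions to these two bottom states gives $\sig(x)=\sig(b)$, so $b\in X$.
Hence $R$ is a union of classes of $\approx$, and so is $U$.
\end{proof}

\begin{theorem}
Algorithm~\ref{alg:main} stops after $k-1$ iterations, and $\Pi$ then consists of the classes of $\approx$.
\end{theorem}
\begin{proof}
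Every iteration adds one block, so the algorithm stops.
At that point, let $s,t\in B$ and $s\tr as'$ with $s'\in C$.
If the transition is inert, then $s'$ and $t$ share a block.
Otherwise $(a,C)\in\sig(s)$.
As $(B,a,C)$ is not uncovered and $B$ has only one group, every bottom state of $B$ has an $a$-transition into $C$, and $t$ inertly reaches one of them.
So $\Pi$ induces a branching bisimulation. By Invariant~\ref{inv:sound} it is $\approx$.
\end{proof}

\subsection{Complexity}

Write
\[
\Gamma=\lambda\log\Bigl(1+\frac{\log k}{\lambda+\log(n/k)}\Bigr).
\]

\begin{lemma}\label{lem:sum}
The sum of $\varphi(Z)$ over all iterations is $O(m+m\Gamma)$.
\end{lemma}
\begin{proof}
Let $h(Z)=\lambda+\ell(Z)$, and charge $w(s)\lambda/h(Z)$ to each $s\in Z$.
Fix a state $s$ with final block $K$, and let $Z_1\supset\dots\supset Z_j\supseteq K$ be the lighter parts that contain it.
Their weights at least halve, so $h(Z_{i+1})\le h(Z_i)-1$.
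Therefore $1/h(Z_i)\le\int_{h(Z_{i+1})}^{h(Z_i)}\mathrm{d}u/u$ for $i<j$, while $\lambda/h(Z_j)\le1$.
The charge to $s$ is thus at most $w(s)\bigl(1+\lambda\ln(h(S)/h(K))\bigr)$.
The total is at most $W+\lambda\sum_Kf(w(K))$, where
\[
f(x)=x\ln\frac{h(S)}{\eta(x)},\qquad \eta(x)=\lambda+\log\frac xd,\qquad
f''(x)=-\frac{\eta(x)\ln2-1}{x\,(\eta(x)\ln 2)^2}.
\]
For $x\ge d$ we have $\eta(x)\ge2$, so $f$ is concave there. By Jensen's inequality,
\[
\sum_Kf(w(K))\le k\,f(W/k)=W\ln\Bigl(1+\frac{\log k}{h(S)-\log k}\Bigr).
\]
By \eqref{eq:basic}, $h(S)\ge\lambda+\log n$ and $W=O(m)$.
\end{proof}

Lemmas~\ref{lem:split}, \ref{lem:update} and~\ref{lem:cells} below show that each iteration takes $O(\varphi(Z))$ time, apart from work that adds up to $O(m+m\Gamma)$ over the whole run.
Together with Lemma~\ref{lem:sum}, this proves Theorem~\ref{thm:main}(a).

\section{Splitting blocks}\label{sec:split}

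\subsection{Shared adjacency sets}

For each state $y$ we store the sets
\[
\In(y)=\{(s,a)\mid s\tr ay\},\qquad \Out(y)=\{(a,t)\mid y\tr at\},\qquad \Pre(y)=\{s\mid s\tr\tau y\}.
\]
Let $F$ be one of these three families. We regard $F(y)$ as a subset of $\{1,\dots,N\}$, using the state numbers in the case of $\Pre$. Note that $|F(y)|\le w(y)$.

\begin{definition}[Pieces]
Let $F(y)=\{e_1<\dots<e_j\}$.
Its \emph{pieces} are the sets $\{e_{ir+1},\dots,e_{(i+1)r}\}$, where $r$ is a power of two, $i\ge0$ and $(i+1)r\le j$.
Its \emph{roots} are the maximal pieces.
\end{definition}

The roots partition $F(y)$ and have distinct sizes.
The lower and upper \emph{halves} of a piece with at least two elements are again pieces.
We store each distinct piece only once, even if it occurs for many states, together with its size, its minimum and pointers to its halves.
Each state points to its roots.
To build this structure, radix sort the sets and create the pieces in order of increasing size, recognising duplicates in a table indexed by the two halves.
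A set with $j$ elements has at most $2j$ pieces, so this takes $O(m)$ time.

For nonempty $Z\subseteq S$, let $p(Z)$ be the sum of three numbers: $|Z|$, the number of pairs of a state $y\in Z$ and a root of $F(y)$, and the number of \emph{distinct} pieces of the sets $F(y)$ with $y\in Z$.
Call $Z$ \emph{small} if $\ell(Z)<5\lambda$, and \emph{large} otherwise.

\begin{lemma}\label{lem:pieces}
For every nonempty $Z\subseteq S$ we have $p(Z)=O(\varphi(Z))$.
If $Z$ is small, then $w(Z)=O(\varphi(Z))$. If $Z$ is large, then $N=O(\varphi(Z))$.
\end{lemma}
\begin{proof}
Let $x=w(Z)$. We always have $p(Z)\le4x$. If $Z$ is small, then $x\le6\varphi(Z)$ and we are done.

Let $Z$ be large, and let $q\ge1$ be the largest power of two with $5\lambda q\le\ell(Z)$.
Then $\lambda+\ell(Z)<11\lambda q$, so $x/q\le11\varphi(Z)$. Moreover,
\begin{equation}\label{eq:large}
d\,2^{5\lambda q}\le x .
\end{equation}
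In particular $N\le2^\lambda d\le x/q$. We divide $p(Z)$ into four contributions and bound each by $O(x/q)$.

\emph{Pieces and roots of size at least $q$.}
Even with repetitions, there are at most $x/r$ pieces of size $r$. So there are at most $2x/q$ of size at least $q$.

\emph{States, and roots of size less than $q$.}
These number at most $|Z|(1+\log q)\le xq/d$.
By \eqref{eq:basic} and \eqref{eq:large}, $2^{5\lambda q}\le3n\le3\cdot2^\lambda d$.
Hence $d\ge2^{4\lambda q}/3\ge q^2$, and $xq/d\le x/q$.

\emph{Wide pieces.}
Call a piece of size $r<q$ \emph{wide} if its maximum and minimum differ by at least $h_r=2^\lambda q^2/r$, and \emph{narrow} otherwise.
The pieces of size $r$ of one set span disjoint intervals, so at most $N/h_r\le dr/q^2$ of them are wide.
Summing over the powers of two $r<q$ gives at most $d/q$ wide pieces per state, and at most $|Z|d/q\le x/q$ in all.

\emph{Narrow pieces.}
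A narrow piece of size $r$ is a subset of an interval of $h_r$ integers that starts at one of $N$ positions.
Using $q/r\le2^{q/r}$ and $\lambda\ge2$, the number of such sets is at most
\[
N\binom{h_r}{r}\le N\,(e\,2^\lambda)^r\,(q/r)^{2r}\le N\,2^{(\lambda+2)q}\,2^{2q}\le N\,2^{3\lambda q}\le d\,2^{4\lambda q}.
\]
There are at most $q$ sizes $r$, and $q^2\le2^{\lambda q}$.
So there are at most $d\,2^{5\lambda q}/q\le x/q$ distinct narrow pieces.
\end{proof}

We count with these structures by giving each piece a \emph{value}, initially zero.
To \emph{insert} a state $y$ is to add one to the value of each root of $F(y)$.
To \emph{push} a piece is to add its value to both of its halves and set its own value to zero.
Both operations preserve the following property.
\begin{itemize}
\item[(C)] For each element $e$, the values of the pieces containing $e$ add up to the number of inserted states $y$ with $e\in F(y)$.
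\end{itemize}

\begin{lemma}\label{lem:count}
Given a list of $Y\subseteq Z$, the elements $e$ with $c(e)=|\{y\in Y\mid e\in F(y)\}|>0$ can be listed, together with $c(e)$, in $O(\varphi(Z))$ time.
\end{lemma}
\begin{proof}
Insert all states of $Y$. Keep the pieces of positive value in one list per size, and push them in order of decreasing size.
Each piece is pushed at most once, and no size below the largest has an empty list when it is reached.
The time is therefore $O(p(Z))$. At the end only singletons have positive values, and (C) shows that these are the numbers $c(e)$.
\end{proof}

\subsection{Three coroutines}

We now implement Line~\ref{ln:split}. The set $X$ is given by a group or by a triple $(B,a,C)$, and it is not listed in advance.
Whether a state $s\in B$ belongs to $X$ is decided in constant time from its group or from $\cnt[s,a,C]$.
The bottom states of $B$ outside $X$ form whole groups, so they can be listed in constant time each.
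Listing $X$ takes $O(|X|)$ time plus an \emph{overhead}, which is bounded in Lemma~\ref{lem:cells}.
By the definition of $R$,
\begin{equation}\label{eq:U}
s\in U\iff s\in B\setminus X\ \text{ and exactly }\cnt[s,\tau,B]\text{ of the $\tau$-successors of $s$ are in }U .
\end{equation}

Three coroutines with separate temporary tables take one machine step each in turn, until one of them finishes.

\paragraph{The search for $R$.}
Start with the states of $X$.
For every state $y$ found, explore the pieces of $\Pre(y)$ depth first from its roots, skipping all pieces already visited in this search.
On visiting a singleton $\{s\}$ with $s\in B$, add $s$ to the states found.
This is a backward search along inert transitions. It finds $R$ in time $O(p(R))$ plus the overhead.

\paragraph{The search for $U$.}
Start with the bottom states of $B$ outside $X$.
For every state $y$ found, run through $\Pre(y)$ and increment a counter for each $s\in\Pre(y)\cap B$.
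When this counter reaches $\cnt[s,\tau,B]$, add $s$ unless $s\in X$.
By \eqref{eq:U} and induction on the state numbers, this finds $U$. It takes $O(w(U))$ time.

\paragraph{The sweep for $U$.}
Use the pieces of $\Pre$, and run through all states $s\in S$ in increasing order.
At state $s$, push the pieces of positive value with minimum $s$, largest first, until at most $\{s\}$ is left.
If $s\in B\setminus X$ and the value of $\{s\}$ equals $\cnt[s,\tau,B]$, then output $s$ and insert it. If $\{s\}$ is not a piece, its value is taken to be zero.

All elements of $\Pre(s)$ exceed $s$, and pushing never passes a value to a piece with a smaller minimum.
So every piece is pushed at most once, and after the pushes at $s$ no piece other than $\{s\}$ contains $s$ and has a positive value.
All $\tau$-successors of $s$ precede $s$.
By induction and (C), the value of $\{s\}$ is the number of those that lie in $U$, and by \eqref{eq:U} the sweep outputs $U$.

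The pieces of positive value are kept in lists indexed by minimum and size, and the largest size is recorded for each minimum.
The lower half of a piece has the same minimum as the piece, so no smaller size has an empty list when it is reached.
The sweep therefore takes $O(n+p(U))$ time.

\begin{lemma}\label{lem:split}
A list of the states of $Z$ can be computed in $O(\varphi(Z))$ time plus the overhead.
\end{lemma}
\begin{proof}
The three coroutines together take at most a constant times as long as any one of them.
If $Z=R$, consider the search for $R$. If $Z=U$ is small, consider the search for $U$. If $Z=U$ is large, consider the sweep, and recall that $n\le N$.
In each case Lemma~\ref{lem:pieces} gives the bound.

The coroutine that finishes may return the heavier part $P$. We then obtain $Z$ by running through $B$.
This takes $O(|P|+|Z|)$ time, and $|P|$ is at most the time already spent.
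\end{proof}

\section{Implementation details}\label{sec:impl}

\subsection{Updating counters and groups}

\begin{lemma}\label{lem:update}
Line~\ref{ln:update} takes $O(\varphi(Z))$ time, plus $O(w(s))$ for each state $s$ that becomes a bottom state.
The latter work and the initialisation take $O(m)$ time in total.
\end{lemma}
\begin{proof}
The part $Z$ gets a new name and the other part keeps the name $B$.
Call a state \emph{old} if it was a bottom state before the split. We proceed in five steps.
\begin{enumerate}
\item \emph{Sources.}
Apply Lemma~\ref{lem:count} to $\Out$ and $Y=Z$.
For each pair $(a,t)$ returned with count $c$, move $c$ from $\all[B,a,C]$ to $\all[Z,a,C]$, where $C$ is the name of the block of $t$ before the split.
Do the same for $\btm$, with $Y$ the set of old states in $Z$.

\item \emph{States.}
Move the states of $Z$ and their groups to the new block, and adjust the weights.
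No group is divided by this: if $X$ is a group, then $R$ receives $X$ and $U$ the other groups, and otherwise $U$ receives all groups.

\item \emph{Targets.}
Apply Lemma~\ref{lem:count} to $\In$ and $Y=Z$.
For each pair $(s,a)$ returned with count $c$, let $D$ be the current block of $s$.
Move $c$ from $\cnt[s,a,B]$ to $\cnt[s,a,Z]$ and from $\all[D,a,B]$ to $\all[D,a,Z]$. If $s$ is old, do the same for $\btm$.
All counters are now correct, except that $\btm$ counts only old states.

\item \emph{Old bottom states.}
In the signature of an old state, each pair $(a,B)$ is replaced by $(a,B)$, by $(a,Z)$ or by both, and nothing else changes.
So different signatures stay different.
Equal signatures stay equal iff, for every $a$, the two states agree on membership of
\[
P_a=\{s\text{ old}\mid\cnt[s,a,Z]>0\}\quad\text{and of}\quad P'_a=\{s\in P_a\mid\cnt[s,a,B]=0\}.
\]
We obtain the nonempty ones among these sets by distributing the pairs of Step~3 over their actions.
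We then refine the groups by each set $P$ in turn: the members of $P$ in a group move to one new group, and emptied groups are deleted.
This takes $O(|P|)$ time.

\item \emph{New bottom states.}
No $\tau$-transition leads from $U$ to $R$. So the new bottom states are the states $s\in R$ that are not old and have $\cnt[s,\tau,R]=0$, and each of them has a $\tau$-transition into $U$.
If $Z=R$, we find them by running through $Z$. If $Z=U$, they occur among the pairs $(s,\tau)$ of Step~3.

Their signatures contain $(\tau,U)$, and those of the old states of $R$ do not. Hence none of them belongs in an existing group.
We run through their outgoing transitions, add these to $\btm$, and collect for each pair $(a,C)$ encountered the set of new bottom states that have it.
We put all new bottom states in one new group and refine it by these sets.
\end{enumerate}
Steps 1--4, and finding the new bottom states, take $O(\varphi(Z))$ time by Lemmas~\ref{lem:pieces} and~\ref{lem:count}.
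The rest of Step~5 takes $O(w(s))$ time per new bottom state $s$.
A bottom state remains one, so this adds up to $O(W)=O(m)$.
At the start, $\cnt$ and $\all$ are filled in one pass over the transitions, and all bottom states are counted and grouped as in Step~5.
\end{proof}

\subsection{Listing the sources of an uncovered triple}

It remains to list $X=\{s\in B\mid\cnt[s,a,C]>0\}$.
Keeping such a list for every triple could require visiting all outgoing transitions of $Z$ at each split. We keep the lists for small parts of blocks instead.

\begin{lemma}\label{lem:cells}
The set $X$ can be listed in $O(|X|)$ time plus an overhead that adds up to $O(m)$ over all iterations.
Maintaining the data structure for this takes $O(\varphi(Z))$ time per iteration and $O(m+m\Gamma)$ further time in total.
\end{lemma}
\begin{proof}
If $X$ is a group, it is already stored as a list. For triples, we simply run through $B$ during the first $d$ iterations, at a total cost of $O(nd)=O(m)$.

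If there are more iterations, we divide $S$ into at most $d$ fixed \emph{windows} of at most $\lceil n/d\rceil\le2^\lambda$ states each.
A \emph{cell} is a nonempty intersection of a block and a window.
Each block lists its cells, each cell stores its states and its weight, and each state knows its cell.
For each cell $L$, the table entry $\src[L,a,C]$ is a doubly linked list of the states $s\in L$ with $\cnt[s,a,C]>0$. The list node is stored with that counter.
Building all this takes $O(m)$ time.
Now $X$ is the union of $\src[L,a,C]$ over the at most $d$ cells $L$ of $B$.
The overhead is $O(d)$ per iteration, and $O(nd)=O(m)$ in total.

Each change to $\cnt$ in Step~3 causes $O(1)$ list operations.
After Step~5 we find the cells that meet $Z$, divide them where necessary and attach them to the right blocks, in $O(|Z|)$ time.
When a cell is divided, its lighter part $L'$ gets a new name, whether or not it lies in $Z$.
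We move its states to the lists with this name by running through their outgoing transitions, in $O(w(L'))$ time.

Consider a window $V$. A state whose final cell is $L$ lies in such a lighter part at most $\log(w(V)/w(L))$ times.
The window has at most $\min(2^\lambda,k)$ final cells, so concavity of the logarithm gives
\begin{equation}\label{eq:entropy}
\sum_{L\subseteq V}w(L)\log\frac{w(V)}{w(L)}\le w(V)\min(\lambda,\log k).
\end{equation}
The renaming thus costs $O(m\min(\lambda,\log k))$ in total.
Cells are only built if $k>d$, and then $\log(n/k)\le\lambda$ by \eqref{eq:basic}.
Since $\log(1+u)\ge\min(1,u)$ for $u\ge0$, we get
\[
\Gamma\ge\lambda\log\Bigl(1+\frac{\log k}{2\lambda}\Bigr)\ge\tfrac12\min(\lambda,\log k).\qedhere
\]
\end{proof}

\subsection{Memory}\label{sec:memory}

Only $O(m)$ table entries are in use at any time.
Dynamic perfect hashing provides a dictionary in linear space with constant expected amortised time per operation \cite{DKM94}.
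Using it for the tables gives bound (a) in expectation and in $O(m)$ space.

For the bound $O(m\log2k)$ alone, $O(m)$ space suffices without randomisation.
Omit the pieces, the sweep and the cells, and visit transitions one at a time.
Store each nonzero counter as a record.
A transition points to its $\cnt$ record. That record points to the record holding the corresponding $\all$ and $\btm$, and is on a list of the latter, from which $X$ is read off.
In Steps~1 and~3, a record reaches the new record to which its counts move through a temporary pointer, as in \cite{PT87}.
In Step~5, the $\all$ records of $R$ stand for the pairs $(a,C)$.
Each state also stores its number of inert transitions.

The only remaining lookup is the test $s\in X$ in the search for $U$.
As in \cite{JGKW}, we perform it by scanning the outgoing transitions of $s$.
All inert successors of $s$ are in $U$ at that moment, so either $s\in U$ or $s$ is about to become a bottom state.
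An iteration therefore costs $O(w(Z))$, apart from $O(m)$ in total.
The argument for \eqref{eq:entropy}, applied to $S$ and its $k$ final blocks, gives $\sum w(Z)\le W\log k$.

\section{Systems of constant density}\label{sec:dense}

For $\lambda=O(1)$ and $k=n$, bound (a) is $O(m\log\log n)$. Replacing the pieces by bit vectors removes the remaining factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $Z$ now be the part with fewer states, and put $z=|Z|$.
Store all sets $\In(y)$, $\Out(y)$ and $\Pre(y)$ as vectors of $N$ bits. This takes $O(m+nN/\log n)$ time.

We add such vectors by carry-save addition.
An accumulator holds at most two vectors at each level $i\ge0$, and a bit at level $i$ counts $2^i$.
A new vector enters at level $0$.
Three vectors at level $i$ are replaced by their bitwise exclusive or at level $i$ and their bitwise majority at level $i+1$, which preserves the sum.
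Each replacement removes one vector, and each level receives at most half as many vectors as the one below it.
Hence $z$ insertions take $O(zN/\log n)$ time, and at any moment a coordinate of the sum can be read in $O(\log2z)$ time.

Use the accumulator in place of Lemma~\ref{lem:count}.
For Line~\ref{ln:split}, run two sweeps in lockstep, each with its own accumulator for $\Pre$.
One is the sweep for $U$, with coordinate $s$ in the role of the value of $\{s\}$.
The other outputs and inserts $s\in B$ if $s\in X$ or coordinate $s$ is positive. By induction it computes $R$.
Neither sweep lists $X$, so cells are not needed.
Apart from the $O(m)$ total for new bottom states, an iteration now takes time
\[
O(zN/\log n+N\log2z).
\]

Each state is in the smaller part at most $\log n$ times, so $\sum z\le n\log n$.
In the tree of all splits, the blocks with at least $2^i$ states form a subtree with at most $n/2^i$ leaves.
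The splits with $z\ge2^i$ are the branching nodes of this subtree, so there are at most $n/2^i$ of them.
Hence $\sum(1+\lfloor\log z\rfloor)\le2n$.
The total time is $O(m+nN)=O(|\Act|\,n^2)$.
\end{proof}

\section{Open questions}\label{sec:open}

We have not obtained $o(m\log n)$ for all LTSs.
If both $\lambda$ and $\log k$ are $\Omega(\log n)$, then Theorem~\ref{thm:main} gives only $O(m\log n)$.
This range contains the minimisation of deterministic automata over a fixed alphabet, as well as the instances of \cite{BBG17,GMV23}.
An improvement there would have to leave the models of partition refinement studied in those papers.

A smaller question is whether the bound of Corollary~\ref{cor:main}(iii) holds for all $k$.
For $k>\sqrt n$, item (ii) exceeds it by a factor of at most $O(\log\log n)$.
Finally, the algorithm has not been implemented, and we make no claim about its speed in practice.

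\begin{thebibliography}{99}
\small
\bibitem{AHU} A.V. Aho, J.E. Hopcroft and J.D. Ullman. \emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.
\bibitem{ADKF} V.L. Arlazarov, E.A. Dinic, M.A. Kronrod and I.A. Farad\v{z}ev. On economical construction of the transitive closure of a directed graph. \emph{Soviet Math.\ Dokl.} 11, 1970.
\bibitem{Bas96} T. Basten. Branching bisimilarity is an equivalence indeed! \emph{Inf.\ Process.\ Lett.} 58(3), 1996.
\bibitem{BBG17} C. Berkholz, P. Bonsma and M. Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput.\ Syst.} 60(4):581--614, 2017.
\bibitem{BO03} S. Blom and S. Orzan. Distributed branching bisimulation reduction of state spaces. \emph{Electron.\ Notes Theor.\ Comput.\ Sci.} 89(1), 2003.
\bibitem{DKM94} M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert and R.E. Tarjan. Dynamic perfect hashing: upper and lower bounds. \emph{SIAM J.\ Comput.} 23(4), 1994.
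\bibitem{FM95} T. Feder and R. Motwani. Clique partitions, graph compression and speeding-up algorithms. \emph{J.\ Comput.\ Syst.\ Sci.} 51(2):261--272, 1995.
\bibitem{FMG22} P. Ferragina, G. Manzini, T. Gagie, D. K\"oppl, G. Navarro, M. Striani and F. Tosoni. Improving matrix-vector multiplication via lossless grammar-compressed matrices. \emph{Proc.\ VLDB Endow.} 15(10):2175--2187, 2022.
\bibitem{GW96} R.J. van Glabbeek and W.P. Weijland. Branching time and abstraction in bisimulation semantics. \emph{J.\ ACM} 43(3), 1996.
\bibitem{GJ25} J.F. Groote and D.N. Jansen. A state-based $O(m\log n)$ partitioning algorithm for branching bisimilarity. \emph{CONCUR 2025}, LIPIcs 348, article 18.
\bibitem{GJKW17} J.F. Groote, D.N. Jansen, J.J.A. Keiren and A. Wijs. An $O(m\log n)$ algorithm for computing stuttering equivalence and branching bisimulation. \emph{ACM Trans.\ Comput.\ Logic} 18(2), 2017.
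\bibitem{GMV23} J.F. Groote, J. Martens and E.P. de Vink. Lowerbounds for bisimulation by partition refinement. \emph{Log.\ Methods Comput.\ Sci.} 19(2), article 10, 2023.
\bibitem{GV90} J.F. Groote and F.W. Vaandrager. An efficient algorithm for branching bisimulation and stuttering equivalence. \emph{ICALP 1990}, LNCS 443.
\bibitem{GW16} J.F. Groote and A. Wijs. An $O(m\log n)$ algorithm for stuttering equivalence and branching bisimulation. \emph{TACAS 2016}.
\bibitem{Hop71} J.E. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In \emph{Theory of Machines and Computations}. Academic Press, 1971.
\bibitem{JGKW} D.N. Jansen, J.F. Groote, J.J.A. Keiren and A. Wijs. A simpler $O(m\log n)$ algorithm for branching bisimilarity on labelled transition systems. arXiv, September 2019. Conference version in \emph{TACAS 2020}.
\bibitem{PT87} R. Paige and R.E. Tarjan. Three partition refinement algorithms. \emph{SIAM J.\ Comput.} 16(6):973--989, 1987.
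\bibitem{SKKMH} T. Sanada, R. Kojima, Y. Komorida, K. Muroya and I. Hasuo. Explicit Hopcroft's trick in categorical partition refinement. arXiv:2307.15261, 2023.
\bibitem{Val09} A. Valmari. Bisimilarity minimization in $O(m\log n)$ time. \emph{Petri Nets 2009}, LNCS 5606.
\end{thebibliography}

\end{document}
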